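# Embedding multiplicative noise in latent manifolds of recurrent neural networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Low-rank recurrent neural networks (RNNs) can represent stochastic dynamics in a latent subspace, but existing constructions require additive noise in the target and tuned noise correlations in the network. Here we remove each restriction. We show that a rank-$k$ RNN with fixed additive noise can approximate a $k$-dimensional diffusion with a state-dependent diffusion matrix, and we determine the thermodynamic cost of doing so. If the target nowhere diffuses faster than the latent noise, the network needs no more entropy production than the target itself. Otherwise, for $k\ge2$, reproducing the stationary correlation functions at all lags to accuracy $\varepsilon$ requires an entropy production rate of exact order $1/\varepsilon$, whilst for $k=1$ it is impossible. Finally, we show that rank $k+1$ suffices, over finite times, when every neuron receives independent noise of the same fixed amplitude.

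## I. Introduction

The variability of a neural population often depends on its state. Yet RNNs, the standard model of computation through population dynamics [1], are usually given noise of constant intensity. It is therefore natural to ask which stochastic dynamics they can represent, and how far from equilibrium they must operate to do so.

The networks studied here have $n$ neurons and obey the stochastic differential equation (SDE)

$$
d\mathbf u=\big(-\mathbf u+W h(\mathbf u)+I\big)\,dt+B\,d\mathbf w, \tag{1}
$$

where $h=\tanh$ acts on each entry, $W$ is the connectivity, $I$ is a constant input and $\mathbf w$ is a Wiener process.

Low-rank connectivity confines such a network to a latent subspace [2], in which it can approximate any deterministic vector field [3]. In a related firing-rate model, Chen *et al.* [4] proved that the score of a general stationary density can be approximated. Nartallo-Kaluarachchi, Lambiotte and Goriely [5] embedded SDEs with additive noise in Eq. (1) by matching drift and diffusion. They exclude multiplicative noise, and they identify the tuning of $B$ as a limitation. Discrete-time recurrent generators [6] avoid the first obstacle by passing random inputs through the nonlinearity, a mechanism that white noise in Eq. (1) does not directly provide.

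The exclusion in Ref. [5] is correct for exact embeddings, because an affine read-out of Eq. (1) has constant quadratic variation. Quadratic variation, however, is not continuous under convergence in law. Rough potentials slow diffusion [7] and can produce effective multiplicative noise [8], whilst shear flows enhance diffusion [9,10]. Those works start from a microstructure and compute its effect. Closure theorems address the inverse question for symmetric energies [11,12], without constraining the noise or the dissipation. On the thermodynamic side, spectra, displacements and correlations are known to bound entropy production from below [13–15], and entropy production limits the accuracy of computation in Markov networks [16].

In this article, we solve the inverse problem for RNNs with fixed noise, with upper and lower bounds on entropy production that match. We use three classical tools: Nash's rank-one decomposition and iteration [17], two-scale expansions [18], and the forward–backward martingale decomposition of Lyons and Zheng [19]. The new results are the classification in Theorem 1, with the constructions that attain it, and the embedding with independent noise in Theorem 2.

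## II. Recurrent neural networks with target multiplicative noise

### A. Networks, targets and accuracy

Following Ref. [5], a *rank-$k$ RNN* has $W=\Gamma W_s$, $I=\Gamma I_s+\mathbf b$ and $B=\Gamma B_s$, where $\Gamma\in\mathbb R^{n\times k}$ has full column rank. The subspace $\{\Gamma\mathbf y+\mathbf b\}$ is invariant, and on it

$$
d\mathbf y=\big(-\mathbf y+W_sh(\Gamma\mathbf y+\mathbf b)+I_s\big)\,dt+B_s\,d\mathbf w. \tag{2}
$$

We fix a positive definite latent diffusion matrix $D=B_sB_s^\top/2$. All other parameters, including $n$, are free. A linear change of $\mathbf y$ preserves the form of Eq. (2), so we take $D=\mathrm{Id}$ in all calculations.

A target $\mathbf Y$ is specified by a smooth positive probability density $\pi$, a smooth positive definite matrix field $A$ and a smooth divergence-free flux $\mathbf J$. Its generator is

$$
L=\pi^{-1}\big[\nabla\cdot(\pi A\nabla)+\mathbf J\cdot\nabla\big].
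$$

Equivalently, $d\mathbf Y=\mathbf f\,dt+\sqrt{2A(\mathbf Y)}\,d\mathbf w$, with $\mathbf f=\pi^{-1}(\nabla\cdot(\pi A)+\mathbf J)$ and stationary density $\pi$. Its entropy production rate (EPR) is [20]

$$
\Phi(\mathbf Y)=\int \pi^{-1}\,\mathbf J^\top A^{-1}\mathbf J\,d\mathbf y .
$$

The same formula gives the EPR of Eq. (2), which equals that of the full network [5].

We call a target *admissible* if, outside some ball, it is the uncoupled leak process: $A=\mathrm{Id}$, $\mathbf J=0$ and $\pi\propto e^{-|\mathbf y|^2/2}$. This constrains only the far field, since every smooth elliptic SDE agrees on any given ball with an admissible one. To see this, first extend its coefficients to be confining, interpolating $A$ convexly to $\mathrm{Id}$. The stationary flux vanishes if $k=1$. If $k\ge2$, it is the divergence of an antisymmetric matrix field, which we cut off outside the ball. Finally, modify $\pi$ outside the ball and rescale $(\pi,\mathbf J)$ by a constant.

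We compare stationary processes through their correlation functions at all lags,

$$
d(\mathbf X,\mathbf Y)=\sup_{t\ge0}\ \sup_{\varphi,\psi}\ \big|\mathbb E\,\varphi(\mathbf X_0)\psi(\mathbf X_t)-\mathbb E\,\varphi(\mathbf Y_0)\psi(\mathbf Y_t)\big| .
$$

Here $\varphi$ and $\psi$ are bounded by one, together with their derivatives up to order six. Taking $\varphi=1$ shows that $d$ also controls the stationary distribution.

We write $\mathbf X^m\to\mathbf Y$ if $d(\mathbf X^m,\mathbf Y)\to0$ and the transition semigroups converge strongly on $C_0(\mathbb R^k)$, locally uniformly in time. This convergence is metrisable, and it implies that paths converge in law from every initial condition (App. A).

### B. The cost of an embedding

The least dissipation compatible with accuracy $\varepsilon$ is

$$
\Phi_\varepsilon(\mathbf Y)=\inf\{\Phi(\mathbf y):\ \mathbf y\text{ is a rank-}k\text{ RNN and } d(\mathbf y,\mathbf Y)\le\varepsilon\}.
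$$

**Theorem 1.** *Let $\mathbf Y$ be admissible.*

*(a) If $A(\mathbf y)\preceq D$ for all $\mathbf y$, then $\Phi_\varepsilon(\mathbf Y)\to\Phi(\mathbf Y)$ as $\varepsilon\to0$.*

*(b) If this condition fails somewhere and $k\ge2$, there are $c,C>0$ such that, for all small $\varepsilon$,*

$$
c/\varepsilon\le\Phi_\varepsilon(\mathbf Y)\le C/\varepsilon .
$$

*(c) If it fails somewhere and $k=1$, no rank-one RNN is within $\varepsilon$ of $\mathbf Y$ when $\varepsilon$ is small.*

*In (a) and (b), the networks achieving the upper bounds can be chosen to converge to $\mathbf Y$.*

Thus, for $k\ge2$, every admissible target can be embedded without increasing the rank. If $B_s$ is trainable, as in Ref. [5], we may choose $D$ to dominate $A$ on the region of interest. Multiplicative noise then has no excess cost in any dimension.

### C. Pipeline and example

We first replace the target by an additive-noise process with a finely structured drift, and then realise that drift with neurons. The following three lemmas are proved in Apps. B–D.

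Let $\mathbf z$ be a $2\pi$-periodic fast variable, and let $\langle\cdot\rangle$ denote its average. Divergences of matrices are taken column by column, and $(\nabla\boldsymbol\chi)_{ij}=\partial_i\chi_j$. A *cell for $A$* is a smooth matrix field $a(\mathbf y,\mathbf z)$ with three properties:

- it is even in $\mathbf z$ and has positive definite symmetric part;
- it equals $\mathrm{Id}$ for $\mathbf y$ outside a ball;
- there is a smooth $\boldsymbol\chi(\mathbf y,\mathbf z)$, odd in $\mathbf z$, such that

$$
G=\mathrm{Id}+\nabla_z\boldsymbol\chi,\qquad F=aG,\qquad \nabla_z\cdot F=0,\qquad\langle F\rangle=A. \tag{3}
$$

**Lemma 1.** *Let $\mathbf Y$ be admissible and let $a$ be a cell for $A$. Let $\rho>0$, $\mathbf J_1$ and $\mathbf J_2$ be smooth functions of $(\mathbf y,\mathbf z)$, equal to $1,0,0$ for $\mathbf y$ outside a ball. Suppose that $\rho$ and $\mathbf J_1$ are even in $\mathbf z$, that $\mathbf J_2$ is odd, and that*

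$$
\langle\rho\rangle=1,\qquad\langle\mathbf J_1\rangle=0,\qquad\nabla_z\cdot\mathbf J_1=0 .
$$

*Evaluate all coefficients at $\mathbf z=\mathbf y/\delta$, and suppose that $\mathbf J_\delta=\mathbf J+\mathbf J_1+\delta\mathbf J_2$ is divergence-free. Then*

$$
L_\delta=(\pi\rho)^{-1}\big[\nabla\cdot(\pi a\nabla)+\mathbf J_\delta\cdot\nabla\big]
$$

*generates an admissible process $\mathbf Y^\delta$ with $d(\mathbf Y^\delta,\mathbf Y)\le C\delta^2$, and $\mathbf Y^\delta\to\mathbf Y$ as $\delta\to0$.*

The process $\mathbf Y^\delta$ has stationary density $\pi\rho/Z_\delta$, with $Z_\delta\to1$, and diffusion matrix $a^{\rm sym}/\rho$. Its flux is $(\mathbf J_\delta+\nabla\cdot(\pi a^{\rm anti}))/Z_\delta$.

**Lemma 2.** *If $\mathbf Y$ is admissible and $A=\mathrm{Id}$, there are rank-$k$ RNNs $\mathbf y^m\to\mathbf Y$ with $\Phi(\mathbf y^m)\to\Phi(\mathbf Y)$.*

**Lemma 3** (after Nash [17]). *A smooth matrix field with values in a compact set of positive definite matrices is a finite sum $\sum_j\gamma_j(\mathbf y)^2\mathbf p_j\mathbf p_j^\top$, with smooth $\gamma_j$ and nonzero $\mathbf p_j\in\mathbb Z^k$.*

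As an example, take $k=1$ and $A\le1$, with $\sqrt{1-A^2}$ smooth. The construction below asks the network to perform noisy gradient descent on the rough landscape

$$
V_\delta(y)=-\log\pi(y)-\log\!\Big(1+\sqrt{1-A(y)^2}\,\cos(y/\delta)\Big).
$$

The large-scale shape stores the stationary density, whilst the depth of the ripples stores the diffusion coefficient.

## III. Slowing and enhancing the latent diffusion

### A. Slowing by rough landscapes

Let $\mathcal S$ be the set of admissible $\mathbf Y$ for which there are RNNs $\mathbf y^m\to\mathbf Y$ with $\Phi(\mathbf y^m)\to\Phi(\mathbf Y)$. By a diagonal argument, an admissible target belongs to $\mathcal S$ if it is a limit of members of $\mathcal S$ whose EPRs converge to its own. We show that $\mathcal S$ contains every admissible target with $A\preceq\mathrm{Id}$, which gives the upper bound in Theorem 1(a).

First, suppose that

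$$
A^{-1}=A_0^{-1}+\alpha^2\boldsymbol\xi\boldsymbol\xi^\top,
$$

where $A_0$ is positive definite, $\alpha\in C_c^\infty$ and $\boldsymbol\xi\in\mathbb Z^k\setminus\{0\}$. We approximate $\mathbf Y$ by processes whose diffusion matrix is exactly $A_0$. Define

$$
q=\boldsymbol\xi^\top A_0\boldsymbol\xi,\qquad 
\kappa=\frac1{1+\alpha^2q},\qquad 
r=\kappa\,\alpha\sqrt{q(2+\alpha^2q)} .
$$

These functions are smooth, and $r^2+\kappa^2=1$. With $s=\boldsymbol\xi\cdot\mathbf z$, set

$$
\rho=1+r\cos s,\qquad a=\rho A_0,\qquad 
G=\mathrm{Id}+\Big(\frac\kappa\rho-1\Big)\frac{\boldsymbol\xi\boldsymbol\xi^\top A_0}{q}.
$$

Since $\langle1/\rho\rangle=(1-r^2)^{-1/2}=1/\kappa$, the function $\kappa/\rho-1$ has an odd periodic primitive in $s$. Hence $G$ has the form required by Eq. (3).

Let $Q=A_0-A_0\boldsymbol\xi\boldsymbol\xi^\top A_0/q$, so that $\boldsymbol\xi^\top Q=0$. The Sherman–Morrison formula gives $A=Q+\kappa(A_0-Q)$, and therefore

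$$
F=aG=\rho Q+\kappa(A_0-Q)=A+r\cos s\;Q .
$$

Thus $a$ is a cell for $A$.

To avoid excess dissipation, the flux must follow the ripples. Put $\mathbf m=rQA^{-1}\mathbf J$, which is orthogonal to $\boldsymbol\xi$, and define

$$
(\mathbf J_\delta)_i=J_i+\frac{\delta}{|\boldsymbol\xi|^2}\sum_j\partial_j\big[(m_i\xi_j-\xi_im_j)\sin(\boldsymbol\xi\cdot\mathbf y/\delta)\big].
$$

This field is divergence-free by antisymmetry. It has the form required in Lemma 1, with $\mathbf J_1=\mathbf m\cos s$ and $\mathbf J_2$ proportional to $\sin s$. Hence $\mathbf Y^\delta\to\mathbf Y$, and $\mathbf Y^\delta$ has diffusion matrix $A_0$.

Moreover, $\mathbf J+\mathbf J_1=FA^{-1}\mathbf J$. Integration by parts in $\mathbf z$ gives

$$
\langle F^\top a^{-1}F\rangle=\langle F^\top G\rangle=\langle F\rangle^\top=A .
$$

It follows that

$$
\Phi(\mathbf Y^\delta)=\frac1{Z_\delta}\int\frac{\mathbf J_\delta^\top a^{-1}\mathbf J_\delta}{\pi}
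\ \longrightarrow\ \int\frac{\mathbf J^\top A^{-1}\langle F^\top a^{-1}F\rangle A^{-1}\mathbf J}{\pi}=\Phi(\mathbf Y).
$$

Starting from Lemma 2 and inducting on the number of terms, we conclude that $\mathcal S$ contains every admissible target with

$$
A^{-1}=\mathrm{Id}+\sum_j\alpha_j^2\boldsymbol\xi_j\boldsymbol\xi_j^\top,\qquad\alpha_j\in C_c^\infty. \tag{4}
$$

Finally, let $A\preceq\mathrm{Id}$ be arbitrary. Fix a smooth compactly supported $\beta$, with $0\le\beta\le1$, that equals one wherever $A\ne\mathrm{Id}$. For $\eta>0$, define

$$
A_\eta^{-1}=A^{-1}+\eta\beta^2\,\mathrm{Id}=\mathrm{Id}+\beta^2\big(A^{-1}-\mathrm{Id}+\eta\,\mathrm{Id}\big).
$$

By Lemma 3, this has the form (4). As $\eta\to0$, the targets $(\pi,A_\eta,\mathbf J)$ converge to $\mathbf Y$ (App. A), and their EPRs converge to $\Phi(\mathbf Y)$. Hence $\mathbf Y\in\mathcal S$.

### B. Enhancement by shear currents

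Now let $k\ge2$ and let $A$ be arbitrary. We construct a cell for $A$ whose symmetric part is at most $\mathrm{Id}$. Successive shears interact, and leaving those interactions as errors would spoil the rate in Theorem 1(b). We instead absorb them into the cell, so that Eq. (3) holds exactly at fixed, finite frequencies.

Take $\beta$ as above, and choose $\theta\in(0,1)$ with $A\succeq2\theta\,\mathrm{Id}$. By Lemma 3,

$$
\beta^2(A-\theta\,\mathrm{Id})=\sum_{j=1}^M\alpha_j^2\mathbf p_j\mathbf p_j^\top,\qquad\alpha_j=\beta\gamma_j .
$$

Since $A=\mathrm{Id}$ wherever $\beta<1$,

$$
A-\sum_{j=1}^M\alpha_j^2\mathbf p_j\mathbf p_j^\top=\big(1-(1-\theta)\beta^2\big)\,\mathrm{Id}. \tag{5}
$$

We start from the cell $a=F=A$, $G=\mathrm{Id}$, and remove one term at a time from its symmetric part. Throughout, we maintain two properties: $G$ is invertible, and every $\mathbf z$-derivative of $G$ and $F$ of positive order is $O(\beta)$. Here $O(\beta)$ means bounded pointwise by a constant times $\beta(\mathbf y)$.

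Consider one term $\alpha^2\mathbf p\mathbf p^\top$. As $k\ge2$, there is a nonzero $\boldsymbol\xi\in\mathbb Z^k$ orthogonal to $\mathbf p$. For a large integer $N$, put

$$
s=N\boldsymbol\xi\cdot\mathbf z,\qquad q=\boldsymbol\xi^\top a\boldsymbol\xi,\qquad\mu=\alpha\sqrt{2/q},\qquad 
\Omega=\frac{\mathbf p\boldsymbol\xi^\top-\boldsymbol\xi\mathbf p^\top}{|\boldsymbol\xi|^2},
$$

and define

$$
a_*=a-\alpha^2\mathbf p\mathbf p^\top+q\mu\cos s\;\Omega,\qquad 
G_*=(\mathrm{Id}+\mu\cos s\;\boldsymbol\xi\mathbf p^\top)\,G .
$$

Because $(\boldsymbol\xi\mathbf p^\top)^2=0$, the matrix $G_*$ has an inverse bounded independently of $N$. Using $\Omega\boldsymbol\xi=\mathbf p$ and $q\mu^2=2\alpha^2$, we find

$$
a_*G_*=F+E^{(1)}\cos s+E^{(2)}\cos2s,
$$

where

$$
E^{(1)}=\mu\,(q\Omega+a\boldsymbol\xi\mathbf p^\top)\,G,\qquad E^{(2)}=\alpha^2\mathbf p\mathbf p^\top G .
$$

Since $\boldsymbol\xi^\top\Omega=-\mathbf p^\top$, both matrices satisfy $\boldsymbol\xi^\top E^{(l)}=0$.

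We now define the new cell by

$$
\boldsymbol\chi'=\boldsymbol\chi+N^{-1}\mu\sin s\;G^\top\mathbf p,\qquad G'=\mathrm{Id}+\nabla_z\boldsymbol\chi',
$$

$$
F'_{ij}=F_{ij}+\sum_{l=1}^2\sum_{m=1}^k\partial_{z_m}\!\left[\frac{E^{(l)}_{ij}\xi_m-\xi_iE^{(l)}_{mj}}{lN|\boldsymbol\xi|^2}\,\sin ls\right],\qquad a'=F'(G')^{-1}.
$$

The bracket is antisymmetric in $(i,m)$, so $\nabla_z\cdot F'=0$. Also $\langle F'\rangle=A$, $\boldsymbol\chi'$ is odd and $F'$ is even.

The terms in which the derivative falls on a sine reproduce $G_*$ and $a_*G_*$. Each remaining term contains $N^{-1}$, a factor $\alpha=O(\beta)$, and a $\mathbf z$-derivative of the old cell, which is also $O(\beta)$. Hence $G'$ is invertible for large $N$, and

$$
a'=a_*+O(\beta^2/N),
$$

with a constant independent of $N$. All increments carry a factor $\alpha$, so the derivative bounds persist, with new constants.

At each step, choose $N$ so that this error has norm at most $\beta^2\min(\theta,1-\theta)/(2M)$. Since $\Omega$ is antisymmetric, Eq. (5) shows that every intermediate cell has symmetric part at least $\theta\,\mathrm{Id}/2$. It also shows that the final cell satisfies

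$$
\tfrac12\theta\,\mathrm{Id}\preceq a^{\rm sym}\preceq\mathrm{Id}.
$$

This cell does not depend on $\delta$. Apply Lemma 1 with $\rho=1$ and $\mathbf J_1=\mathbf J_2=0$. The flux of $\mathbf Y^\delta$ is $O(1/\delta)$ and is supported in a fixed ball, so

$$
d(\mathbf Y^\delta,\mathbf Y)\le C\delta^2,\qquad\Phi(\mathbf Y^\delta)\le C\delta^{-2}.
$$

Its diffusion matrix is at most $\mathrm{Id}$, so $\mathbf Y^\delta\in\mathcal S$ by Sec. III A. There is therefore an RNN within $\delta^2$ of $\mathbf Y^\delta$ whose EPR is at most $\Phi(\mathbf Y^\delta)+1$. Taking $\delta^2$ proportional to $\varepsilon$ proves the upper bound in Theorem 1(b). The finer ripples of Sec. III A add arbitrarily little dissipation, so the cost is set by the single scale $\delta$.

## IV. Nonequilibrium steady-states of the embedding networks

We now prove the lower bounds. Let $\mathbf y$ be a stationary RNN with drift $\hat{\mathbf f}$ and density $\hat\pi$. Its irreversible drift is $\hat{\mathbf v}=\hat{\mathbf f}-\nabla\log\hat\pi$, and its EPR is $\hat\Phi=\int|\hat{\mathbf v}|^2\hat\pi$.

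We use two standard facts [20,21]. The time-reversed process has drift $\hat{\mathbf f}-2\hat{\mathbf v}$ and the same noise. The relative entropy between the forward and reversed path laws on $[0,t]$ is $t\hat\Phi$.

### A. The entropy production of the target is unavoidable

Let $\mathbf V=A^{-1}\mathbf J/\pi$. Choose a smooth compactly supported map $\boldsymbol\iota$ that equals the identity near the support of $\mathbf V$, and set

$$
\Theta(\mathbf y,\mathbf y')=\tfrac12\big(\mathbf V(\mathbf y)+\mathbf V(\mathbf y')\big)\cdot\big(\boldsymbol\iota(\mathbf y')-\boldsymbol\iota(\mathbf y)\big).
$$

This function is bounded and antisymmetric. The Donsker–Varadhan inequality for relative entropy gives

$$
t\hat\Phi\ge\mathbb E\,\Theta(\mathbf y_0,\mathbf y_t)-\log\mathbb E\,e^{-\Theta(\mathbf y_0,\mathbf y_t)} .
$$

If $d(\mathbf y^m,\mathbf Y)\to0$, the two-time laws converge weakly. Hence $t\liminf\Phi(\mathbf y^m)$ is at least the same expression evaluated for $\mathbf Y$.

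Regard $\Theta$ as a function of $\mathbf y'$. At $\mathbf y'=\mathbf y$,

$$
\Theta=0,\qquad\nabla\Theta=\mathbf V,\qquad L\Theta=\mathbf f\cdot\mathbf V+A:\nabla\mathbf V,\qquad Le^{-\Theta}=-L\Theta+\mathbf V^\top A\mathbf V .
$$

Integration by parts gives $\int\pi L\Theta=\int\mathbf J\cdot\mathbf V=\Phi(\mathbf Y)$, and $\int\pi\mathbf V^\top A\mathbf V$ has the same value. For the target, therefore,

$$
\mathbb E\,\Theta=t\Phi(\mathbf Y)+o(t),\qquad\mathbb E\,e^{-\Theta}=1+o(t).
$$

Dividing by $t$ and letting $t\to0$ gives $\liminf\Phi(\mathbf y^m)\ge\Phi(\mathbf Y)$. This completes the proof of Theorem 1(a).

### B. The cost of diffusing faster than the noise

For $\varphi\in C_c^\infty$, apply Itô's formula forwards and backwards on $[0,t]$ and subtract. This gives the Lyons–Zheng decomposition [19],

$$
\varphi(\mathbf y_t)-\varphi(\mathbf y_0)=\tfrac12(M_t-M_t^*)+\int_0^t(\hat{\mathbf v}\cdot\nabla\varphi)(\mathbf y_s)\,ds .
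$$

The forward and backward martingales $M_t$ and $M_t^*$ each have second moment $2t\int|\nabla\varphi|^2\hat\pi$. By the triangle inequality,

$$
\|\varphi(\mathbf y_t)-\varphi(\mathbf y_0)\|_{L^2}\le\Big(2t\int|\nabla\varphi|^2\hat\pi\Big)^{1/2}+t\,\|\nabla\varphi\|_\infty\,\hat\Phi^{1/2}. \tag{6}
$$

Suppose that $\mathbf e^\top A\mathbf e>1$ on an open set, for some unit vector $\mathbf e$. Let $\varphi$ be a bump function in that set multiplied by $\cos(\omega\,\mathbf e\cdot\mathbf y)$. For a sufficiently large fixed $\omega$,

$$
\Lambda_A:=2\int\nabla\varphi^\top A\nabla\varphi\,\pi\ >\ \Lambda_D:=2\int|\nabla\varphi|^2\pi .
$$

The target satisfies $\mathbb E(\varphi(\mathbf Y_t)-\varphi(\mathbf Y_0))^2=\Lambda_At+O(t^2)$. If $d(\mathbf y,\mathbf Y)\le\varepsilon$, then

$$
\mathbb E(\varphi(\mathbf y_t)-\varphi(\mathbf y_0))^2\ge\Lambda_At-C(t^2+\varepsilon),\qquad
2\int|\nabla\varphi|^2\hat\pi\le\Lambda_D+C\varepsilon,
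$$

where $C$ depends only on the target and on $\varphi$. Substituting $t=K\varepsilon$ in Eq. (6) gives

$$
\sqrt{\Lambda_A-CK\varepsilon-C/K}\le\sqrt{\Lambda_D+C\varepsilon}+\|\nabla\varphi\|_\infty\sqrt{K\varepsilon\hat\Phi}.
$$

Fix $K$ with $C/K<(\Lambda_A-\Lambda_D)/2$. For small $\varepsilon$ we obtain $\hat\Phi\ge c/\varepsilon$, which completes the proof of Theorem 1(b).

This argument also applies when $k=1$. In that case the stationary flux of an RNN is constant and integrable, hence zero, so $\hat\Phi=0$. The contradiction proves Theorem 1(c).

## V. Networks with independent neuronal noise

So far, the noise has been aligned with the latent subspace. One extra rank removes this requirement.

**Theorem 2.** *Fix $\sigma>0$ and $\mathbf Y_0\in\mathbb R^k$. Let*

$$
d\mathbf Y=\mathbf f(\mathbf Y)\,dt+\sum_{j=1}^{J}\mathbf g_j(\mathbf Y)\,dw_j,
$$

*where the coefficients and all their derivatives are bounded, and the noise may be degenerate. There are networks (1) with $B=\sigma\,\mathrm{Id}_n$ and $\operatorname{rank}W\le k+1$, together with initial laws and affine read-outs, whose read-out paths converge in law to $\mathbf Y$.*

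The idea is to use one neuron as the source of all the randomness, and to average out the noise of the others. We fix a horizon $T$ and make four successive approximations. A diagonal argument then lets $T\to\infty$.

*One neuron supplies all noise directions.* A neuron with no inputs obeys $d\zeta=-\zeta\,dt+\sigma\,dw$, and we take $\zeta(0)=0$. Consider the Wong–Zakai-type approximation [22]

$$
\dot{\mathbf x}=\tilde{\mathbf f}(\mathbf x)+\delta^{-1}\mathbf H(\mathbf x,\zeta/\delta),\qquad\mathbf x(0)=\mathbf Y_0, \tag{7}
$$

where

$$
\tilde{\mathbf f}=\mathbf f-\tfrac12\sum_j(\mathbf g_j\cdot\nabla)\mathbf g_j,\qquad
\mathbf H(\mathbf x,s)=\frac\sigma{\sqrt2}\sum_jj\cos(js)\,\mathbf g_j(\mathbf x).
$$

For $\psi\in C_c^\infty$, set $\psi_1=(\sqrt2/\sigma)\sum_jj^{-1}\cos(js)\,\mathbf g_j\cdot\nabla\psi$. Averaging over $s$, and writing $L$ for the generator of $\mathbf Y$, we have

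$$
\tfrac{\sigma^2}2\partial_s^2\psi_1=-\mathbf H\cdot\nabla\psi,\qquad
\tilde{\mathbf f}\cdot\nabla\psi+\langle\mathbf H\cdot\nabla\psi_1\rangle=L\psi .
$$

We can therefore solve

$$
\tfrac{\sigma^2}2\partial_s^2\psi_2=L\psi-\tilde{\mathbf f}\cdot\nabla\psi-\mathbf H\cdot\nabla\psi_1+\zeta\,\partial_s\psi_1
$$

with $\psi_2$ periodic in $s$ and affine in $\zeta$. At $s=\zeta/\delta$, the generator of $(\mathbf x,\zeta)$ maps $\psi+\delta\psi_1+\delta^2\psi_2$ to $L\psi+O(\delta(1+\zeta^2))$. Since $\mathbb E\sup_{t\le T}\zeta^2<\infty$, the perturbed test function theorem [23, Sec. 4.8] gives $\mathbf x\Rightarrow\mathbf Y$ as $\delta\to0$. We now fix $\delta$.

*One latent variable tracks the source.* Let $\tau\dot z=h(\zeta)-z$ with $z(0)=0$, and replace $\zeta$ by $h^{-1}(z)$ in Eq. (7). On $[0,T]$, the variable $z$ stays within the range of $h(\zeta)$ and converges uniformly to $h(\zeta)$ as $\tau\to0$. By Grönwall's inequality, the resulting change in $\mathbf x$ tends to zero almost surely. We fix $\tau$. Then $\mathbf X=(\mathbf x,z)$ satisfies

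$$
\dot{\mathbf X}=-\mathbf X+\mathcal N(\mathbf X)+\tau^{-1}h(\zeta)\,\mathbf e_{k+1},
$$

where $\mathcal N$ is smooth on $\mathbb R^k\times(-1,1)$.

*A perceptron approximates the drift.* Let $\bar h(s)$ be the mean of $h(s+\eta)$ for centred Gaussian $\eta$ of variance $\sigma^2/2$. This function is bounded, continuous and nonconstant. Hence sums $\sum_i\mathbf c_i\bar h(\boldsymbol\gamma_i\cdot\mathbf X+b_i)$ approximate $\mathcal N$ uniformly on compact sets [24].

With probability arbitrarily close to one, $\mathbf X$ stays in a fixed compact subset of the domain up to time $T$. Grönwall's inequality on a neighbourhood of that set lets us replace $\mathcal N$ by such a sum, with arbitrarily small error in probability. Call the resulting solution $\bar{\mathbf X}$. By adding units with $\mathbf c_i=0$, we may assume that the $\boldsymbol\gamma_i$ span $\mathbb R^{k+1}$.

*Replication averages the remaining noise.* Replace unit $i$ by $m$ neurons with states $u_{il}=\boldsymbol\gamma_i\cdot\mathbf X+b_i+\eta_{il}$. The $\eta_{il}$ are independent stationary solutions of $d\eta=-\eta\,dt+\sigma\,dw$, and now

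$$
\dot{\mathbf X}=-\mathbf X+\sum_{i,l}\frac{\mathbf c_i}m\,h(u_{il})+\tau^{-1}h(\zeta)\,\mathbf e_{k+1}=:-\mathbf X+W_sh(\mathbf u).
$$

Differentiating $u_{il}$ shows that $\mathbf u=(\zeta,(u_{il}))$ solves Eq. (1) exactly, with $B=\sigma\,\mathrm{Id}_n$ and $W=\Gamma W_s$. The source neuron has zero input and a zero row in $\Gamma$. Neuron $(i,l)$ has input $b_i$ and row $\boldsymbol\gamma_i^\top$.

The path $\bar{\mathbf X}$ is independent of the $\eta_{il}$. Along it, the average over replicas differs from $\bar h$ by at most $m^{-1/2}$ in $L^2$. The Lipschitz constant of the drift is bounded independently of $m$, so $\mathbb E\sup_{t\le T}|\mathbf X-\bar{\mathbf X}|=O(m^{-1/2})$.

Finally, with $\Gamma^\dagger$ the Moore–Penrose inverse, $\Gamma^\dagger(\mathbf u-I)-\mathbf X$ is a fixed linear function of the averages $m^{-1}\sum_l\eta_{il}$. It therefore tends to zero uniformly on $[0,T]$ in probability. The first $k$ coordinates of $\Gamma^\dagger(\mathbf u-I)$ are the required read-out.

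## VI. Conclusion

Additive neuronal noise does not restrict a low-rank network to additive latent dynamics. It sets a thermodynamic threshold. Below this threshold, fine structure in the landscape produces any state-dependent diffusion matrix with no excess entropy production. Above it, the network needs irreversible currents, and the least dissipation is inversely proportional to the error. A network can thus be strongly irreversible even when the dynamics it encodes satisfy detailed balance, a form of the hidden entropy production familiar from multiscale thermodynamics [25].

These results have limitations. They establish existence, and give no bound on the number of neurons or the size of the weights, nor a learning rule. The approximation is in law, and observations on sufficiently short time scales still reveal the additive noise. Theorem 1 assumes an admissible far field, and part (b) determines the exponent but not the best constant. Theorem 2 concerns finite times and makes no claim about entropy production. Whether rank $k$ suffices with independent noise remains open.

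## Appendix A: Convergence and regularity

The processes in Secs. II–IV have Lipschitz drifts and diffusion matrices with bounded second derivatives. They are therefore Feller, with core $C_c^\infty$ [23, Thm. 8.2.5]. Suppose that for each $\psi\in C_c^\infty$ there are $\psi_m\in C_c^\infty$ with $\psi_m\to\psi$ and $L_m\psi_m\to L\psi$ uniformly. Then the semigroups converge, and so do the path laws from any initial law [23, Thms. 1.6.1 and 4.2.5].

Let $P_t$ be the semigroup of an admissible target, and let $\|\psi\|_{C^6}\le1$. On every ball $\mathcal B$,

$$
\max_{1\le j\le5}\ \sup_{\mathcal B}|\nabla^jP_t\psi|\le Ce^{-ct}. \tag{A1}
$$

For $t\le1$, this follows from $\|P_t\psi\|_\infty\le1$ and local Schauder estimates up to the initial time. For $t\ge1$, note that $\pi$ lies between two constant multiples of a Gaussian, and so satisfies a Poincaré inequality. As $A$ is uniformly elliptic, $P_t\psi-\int\psi\pi$ decays exponentially in $L^2(\pi)$. Interior parabolic estimates then give Eq. (A1).

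For the targets $(\pi,A_\eta,\mathbf J)$ of Sec. III A, the operator $L_\eta-L$ has coefficients of size $O(\eta)$, supported in a fixed ball. By Eq. (A1),

$$
P^\eta_t\psi-P_t\psi=\int_0^tP^\eta_{t-s}(L_\eta-L)P_s\psi\,ds=O(\eta)
$$

uniformly in space and time. The stationary densities coincide, so these targets converge to $\mathbf Y$.

## Appendix B: Proof of Lemma 1

On functions of $(\mathbf y,\mathbf z)$ we have $\rho L_\delta=\delta^{-2}\mathcal L_0+\delta^{-1}\mathcal L_1+\mathcal L_2+\delta\mathcal L_3$, where

$$
\begin{aligned}
\mathcal L_0&=\nabla_z\cdot(a\nabla_z),\\
\mathcal L_1&=\nabla_z\cdot(a\nabla_y)+\pi^{-1}\big[\nabla_y\cdot(\pi a\nabla_z)+(\mathbf J+\mathbf J_1)\cdot\nabla_z\big],\\
\mathcal L_2&=\pi^{-1}\big[\nabla_y\cdot(\pi a\nabla_y)+(\mathbf J+\mathbf J_1)\cdot\nabla_y+\mathbf J_2\cdot\nabla_z\big],\\
\mathcal L_3&=\pi^{-1}\mathbf J_2\cdot\nabla_y .
\end{aligned}
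$$

The operators $\mathcal L_0$ and $\mathcal L_2$ preserve parity in $\mathbf z$, whilst $\mathcal L_1$ and $\mathcal L_3$ reverse it. If $\langle g\rangle=0$, the equation $\mathcal L_0U=g$ has a unique mean-zero solution, with the same parity as $g$.

Put $U_0=P_t\psi$ and $U_1=\boldsymbol\chi\cdot\nabla U_0$. Equation (3) gives $\mathcal L_0U_1+\mathcal L_1U_0=0$. Define $U_2$ and $U_3$ by

$$
\begin{aligned}
\mathcal L_0U_2&=\rho LU_0-\mathcal L_1U_1-\mathcal L_2U_0,\\
\mathcal L_0U_3&=\rho\,\partial_tU_1-\mathcal L_1U_2-\mathcal L_2U_1-\mathcal L_3U_0 .
\end{aligned}
$$

The first right-hand side is even. It has zero mean because the hypotheses on $\mathbf J_1$ give

$$
\langle\mathcal L_1U_1+\mathcal L_2U_0\rangle=\pi^{-1}\big[\nabla\cdot(\pi\langle F\rangle\nabla U_0)+\mathbf J\cdot\nabla U_0\big]=LU_0 .
$$

The second right-hand side is odd, so it also has zero mean. For $j=1,2,3$, the function $U_j$ is supported in a fixed ball and is linear in the derivatives of $U_0$ of orders $1$ to $j$.

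Let $U=\sum_{j=0}^3\delta^jU_j$, evaluated at $\mathbf z=\mathbf y/\delta$. The residual $(\partial_t-L_\delta)U$ is of order $\delta^2$, is supported in the ball, and involves only derivatives of $U_0$ of orders one to five. By Eq. (A1), it is $O(\delta^2e^{-ct})$. Duhamel's formula yields

$$
P_t^\delta\psi=U_0(t)+\delta U_1(t)-\delta P_t^\delta[U_1(0)]+O(\delta^2), \tag{B1}
$$

uniformly in space and time.

We integrate Eq. (B1) against $\varphi\pi_\delta$, where $\pi_\delta=\pi\rho/Z_\delta$. Suppose that $g(\mathbf y,\mathbf z)$ has zero $\mathbf z$-mean, is smooth in $\mathbf z$, and is $C^2$ with compact support in $\mathbf y$. Two integrations by parts in each Fourier mode give $\int g(\mathbf y,\mathbf y/\delta)\,d\mathbf y=O(\delta^2)$. Both $\rho-1$ and $\rho U_1$ have zero mean. Hence $Z_\delta=1+O(\delta^2)$, and the first two terms of Eq. (B1) contribute $\int\varphi P_t\psi\,\pi+O(\delta^2)$.

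For the third term, solve $\mathcal L_0R=\rho U_1(0)$. Then $U_1(0)=\delta^2L_\delta R+O(\delta)$, so

$$
\delta\int\varphi\,P^\delta_t[U_1(0)]\,\pi_\delta=\delta^3\int(L_\delta^*\varphi)\,P_t^\delta R\;\pi_\delta+O(\delta^2).
$$

The adjoint $L_\delta^*$ is obtained by replacing $(a,\mathbf J_\delta)$ with $(a^\top,-\mathbf J_\delta)$. Thus $|L_\delta^*\varphi|\le C(\delta^{-1}+|\mathbf y|)$. As $R$ is bounded, this term is also $O(\delta^2)$, which proves $d(\mathbf Y^\delta,\mathbf Y)\le C\delta^2$.

Finally, for $\psi\in C_c^\infty$, the same correctors at $t=0$ give

$$
L_\delta(\psi+\delta U_1+\delta^2U_2)=L\psi+O(\delta)
$$

uniformly. By App. A, the semigroups converge.

## Appendix C: Proof of Lemma 2

When $A=\mathrm{Id}$, the drift is $\mathbf f=\nabla\log\pi+\mathbf v$ with $\mathbf v=\mathbf J/\pi$, and $\mathbf f+\mathbf y$ has compact support. Van Nuland [26] proved that one-hidden-layer tanh networks approximate every function in $C_0(\mathbb R^k)$ uniformly on all of $\mathbb R^k$. For each $\eta>0$ there is therefore an RNN (2) with drift $\mathbf f+\mathbf e$, where $\|\mathbf e\|_\infty\le\eta$. Units with zero outgoing weights can be added to give $\Gamma$ full rank.

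This RNN has a smooth positive stationary density $\hat\pi$ with all moments finite, and its semigroup $\hat P_t$ converges to $P_t$ as $\eta\to0$ by App. A.

The drift $\mathbf f$ is Lipschitz and strictly contracting at large separations. For such drifts and additive noise, Eberle's theorem [27] gives $\operatorname{Lip}(P_t\psi)\le Ce^{-ct}\operatorname{Lip}\psi$. Hence

$$
|\hat P_t\psi-P_t\psi|=\Big|\int_0^t\hat P_{t-s}(\mathbf e\cdot\nabla P_s\psi)\,ds\Big|\le C\eta\operatorname{Lip}\psi .
$$

Letting $t\to\infty$ gives $|\int\psi(\hat\pi-\pi)|\le C\eta\operatorname{Lip}\psi$. Applying this last bound to $\varphi P_t\psi$ shows that $d\le C\eta$.

It remains to control the EPR. Let $\ell=\log(\hat\pi/\pi)$, so that $\hat{\mathbf v}=\mathbf v+\mathbf e-\nabla\ell$. A stationary density whose drift is square-integrable has finite Fisher information [28, Thm. 3.1.2], so $\nabla\ell\in L^2(\hat\pi)$. We have

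$$
\int\hat\pi\,\hat{\mathbf v}\cdot\nabla\ell=0,\qquad
\int\hat\pi\,\mathbf v\cdot\nabla\ell=\int\mathbf J\cdot\nabla(\hat\pi/\pi)=0 .
$$

The first identity follows by testing $\nabla\cdot(\hat\pi\hat{\mathbf v})=0$ against a truncation of $\ell$ times a spatial cut-off, then removing the cut-off and the truncation in that order. The second holds because $\mathbf J$ is divergence-free with compact support.

Consequently $\int|\nabla\ell|^2\hat\pi=\int\mathbf e\cdot\nabla\ell\,\hat\pi$, which gives $\|\nabla\ell\|_{L^2(\hat\pi)}\le\eta$ and $\|\hat{\mathbf v}-\mathbf v\|_{L^2(\hat\pi)}\le2\eta$. Since $|\mathbf v|^2$ is bounded and Lipschitz,

$$
\hat\Phi=\int|\mathbf v|^2\hat\pi+O(\eta)=\Phi(\mathbf Y)+O(\eta).
$$

## Appendix D: Proof of Lemma 3

The convex cone generated by the matrices $\mathbf p\mathbf p^\top$, with $\mathbf p\in\mathbb Z^k$, is dense in the positive semidefinite cone. It therefore contains every positive definite matrix.

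Given such a matrix, subtract a small multiple of a sum of generators that span the symmetric matrices, and decompose the remainder. This expresses the matrix as a combination of a spanning family with strictly positive coefficients. The coefficients extend to positive affine functions on a neighbourhood.

Cover the compact set by finitely many such neighbourhoods, and combine the decompositions using smooth cut-offs whose squares sum to one. Each $\gamma_j$ is then a cut-off times the square root of a positive affine function, composed with the matrix field, and so is smooth.
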